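# A short proof of large-time convergence for forced mean curvature flow with a source

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giga, Mitake and Tran proved that solutions of the level-set mean curvature flow equation with driving and source terms converge to a stationary profile, both for radial data and for a class of nonradial sources. We give short proofs that use no existence, uniqueness or comparison theory for the stationary equation. We also remove the curvature hypothesis from the nonradial theorem and correct the radial profile formula in one borderline case.

## 1. Introduction

Let $n\ge2$ and $m=n-1$. Let $u$ be the viscosity solution of

$$u_t=\Big(\operatorname{div}\frac{Du}{|Du|}+1\Big)|Du|+f(x)\quad\text{in }\mathbb R^n\times(0,\infty),\qquad u(\cdot,0)=u_0. \tag{1}$$

Throughout, $u_0$ is bounded and uniformly continuous, and $f\ge0$ is Lipschitz with constant $L>0$ and is supported in $B(0,R)$. The stationary equation with speed $c$ is

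$$-\Big(\operatorname{div}\frac{Dv}{|Dv|}+1\Big)|Dv|=f(x)-c\quad\text{in }\mathbb R^n. \tag{2}$$

**Theorem A.** *Suppose that $f(x)=\tilde f(|x|)$ and $u_0(x)=g(|x|)$, and put $c=\max_{\rho\ge m}\tilde f(\rho)$. As $t\to\infty$, the function $u(x,t)-ct$ converges locally uniformly on $\mathbb R^n$ to a solution $\psi(|x|)$ of (2).*

**Theorem B.** *Suppose that $u_0=0$ and that $f$ equals its maximum $M$ on some sphere of radius at least $m$. As $t\to\infty$, the function $u(x,t)-Mt$ decreases locally uniformly on $\mathbb R^n$ to a solution of (2) with $c=M$.*

Theorem C, in Section 4, identifies $\psi$.

### Previous results

Giga, Mitake, Ohtsuka and Tran [2] proved that $u/t$ converges. They also obtained a control formula in the radial case and a time-uniform Lipschitz bound for $u_0=0$.

Giga, Mitake and Tran proved Theorem A for $\tilde f\in C^1$ [1, Theorem 1.1] and gave a formula for $\psi$ [1, Theorem 1.3]. They proved the convergence in Theorem B for $f\in C^1$ under two conditions on $U=\{f=M\}$ [1, Theorem 1.2]:

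- (A3) $U$ contains a ball of radius $m$.
- (A4) $U$ is a union of closed sets with nonempty interior and $C^2$ boundary whose mean curvature satisfies $\kappa+1\ge0$.

Their radial proof starts from the control formula and a quoted uniform continuity estimate. It constructs a stationary solution by cases (Theorem 2.1), classifies stationary solutions on several kinds of intervals (Lemmas 2.2–2.4), deduces a comparison principle relative to the equilibrium set (Theorem 2.5), and applies it to half-relaxed limits. Their nonradial proof uses Perron's method, a second stationary comparison principle based on the Crandall–Ishii lemma, and discontinuous subsolutions.

I know of no simpler proof of these theorems in the literature. Later work on related equations with sources [3, 4] also proceeds by comparison on an Aubry set. For a radial Neumann problem without a source, [5] obtains the limit from a control formula.

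### What is new

None of the stationary theory just listed is needed. Theorem A follows from the control formula and one elementary inequality, (5) below. That inequality gives a time-uniform modulus of continuity and forces nearly optimal paths to approach an equilibrium. Theorem B follows from monotonicity in time and a Lipschitz bound.

The hypotheses are also weaker: $f$ need only be Lipschitz, (A4) is dropped, and a sphere replaces the ball in (A3).

No result of [1] or [2] is assumed. The Lipschitz bound is proved in Section 3, and the control formula, which [1] quotes, is verified in the Appendix.

Monotonicity in time at equilibria is an idea of Namah and Roquejoffre [6], also used in [1]. Following long optimal paths to the Aubry set is a familiar idea of weak KAM theory [7, 8]. Our proof of the Lipschitz bound is a sup-convolution variant of the Ishii–Lions method [9].

### Standard facts

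For a unit vector $e$, write $\Delta_e\varphi=\operatorname{tr}\big((I-e\otimes e)D^2\varphi\big)$. A continuous function is a *subsolution* of (1) if every smooth $\varphi$ touching it from above satisfies, at the contact point,

$$\varphi_t\le\Delta_e\varphi+|D\varphi|+f$$

for some unit vector $e$ with $D\varphi\in\mathbb Re$. Supersolutions are defined symmetrically. This is the usual definition by semicontinuous envelopes.

Let $\mathcal X$ be the class of functions that are bounded and uniformly continuous on $\mathbb R^n\times[0,T]$ for every $T$. We use the basic well-posedness theory [10, 11]:

- **Existence.** Problem (1) has a solution in $\mathcal X$.
- **Comparison.** A subsolution in $\mathcal X$ that starts below a supersolution in $\mathcal X$ stays below it.
- **Stability.** Locally uniform limits of solutions are solutions.

Apply stability to $u(x,t+j)-cj$ as $j\to\infty$. It shows that if $u(\cdot,t)-ct$ converges locally uniformly, then the limit solves (2). So only convergence needs proof.

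## 2. Proof of Theorem A

Put

$$h=\tilde f-c,\qquad \mathcal A=\{a\ge m:h(a)=0\}.$$

Then $h\le0$ on $[m,\infty)$, and $\mathcal A$ is closed and nonempty.

A *path* is a positive, absolutely continuous solution of

$$\eta'=\frac m\eta+\alpha(s),\qquad |\alpha|\le1,$$

with a measurable control $\alpha$. A path increases while it is below $m$, so it stays away from $0$. Each control and starting point therefore determine a unique path for all time.

The control formula (see the Appendix) says that $u(x,t)-ct=w(|x|,t)$ for $x\ne0$, where

$$w(r,t)=\sup_{\eta(0)=r}J_t(\eta),\qquad J_t(\eta)=\int_0^t h(\eta)+g(\eta(t)). \tag{3}$$

Splitting paths at a time $s\in[0,t]$ gives

$$w(r,t)=\sup_{\eta(0)=r}\Big\{\int_0^s h(\eta)+w(\eta(s),t-s)\Big\}. \tag{4}$$

Let $K=LR^2/m$. Since $|h'|\le L$ and $h'=0$ beyond $R$, we have $|h'(\rho)|\le Km/\rho^2$ almost everywhere. Hence

$$|h(\rho)-h(\sigma)|\le K\Big|\frac m\rho-\frac m\sigma\Big|\qquad(\rho,\sigma>0). \tag{5}$$

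**Step 1: equicontinuity.** Let $\eta$ and $\zeta$ be paths with the same control, starting at $r<r'$. They never meet, and $(\zeta-\eta)'=m/\zeta-m/\eta<0$. By (5),

$$\int_0^t|h(\eta)-h(\zeta)|\le-K\int_0^t(\zeta-\eta)'\le K(r'-r).$$

Also $0<\zeta(t)-\eta(t)\le r'-r$. Let $\omega(\delta)=K\delta+\omega_g(\delta)$, where $\omega_g$ is the modulus of continuity of $g$. Taking suprema over controls gives

$$|w(r,t)-w(r',t)|\le\omega(|r-r'|)\qquad\text{for all }t\ge0. \tag{6}$$

**Step 2: bounds.** For $a\in\mathcal A$, the constant $\eta\equiv a$ is a path along which $h=0$. By (4),

$$t\mapsto w(a,t)\ \text{ is nondecreasing for every }a\in\mathcal A. \tag{7}$$

In particular $w(r,t)\ge g(a)-\omega(|r-a|)$.

For the upper bound, define

$$\ell(\rho)=2K\Big(\frac m\rho-1\Big)_+-h(\rho).$$

On $[m,\infty)$ we have $\ell=-h$. On $(0,m)$, inequality (5) and $h(m)\le0$ give $\ell(\rho)\ge K(m/\rho-1)$. Thus $\ell\ge0$, and $\ell$ vanishes exactly on $\mathcal A$.

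A path is below $m$ only during an initial time interval, on which $m/\eta-1\le\eta'$. Hence $\int_0^t(m/\eta-1)_+\le m$, and so

$$J_t(\eta)+\int_0^t\ell(\eta)\le2Km+\sup g. \tag{8}$$

Therefore $w(r,\cdot)$ is bounded for each $r>0$.

**Step 3: long, nearly optimal paths approach $\mathcal A$.** Fix $r,\varepsilon>0$. For each $t$, choose a path from $r$ with $J_t(\eta)\ge w(r,t)-\varepsilon$. By (8) and the lower bound on $w$, the integral $\int_0^t\ell(\eta)$ is bounded independently of $t$.

The function $\ell$ is continuous, tends to $\infty$ at $0$, and is constant near infinity. It therefore has a positive lower bound on $\{\rho>0:\operatorname{dist}(\rho,\mathcal A)\ge\varepsilon\}$. So for all large $t$ there is a first time $s\in[0,t]$ at which $b=\eta(s)$ satisfies $|b-a|\le\varepsilon$ for some $a\in\mathcal A$.

**Step 4: convergence.** Put $I=\int_0^s h(\eta)$. For every $t'\ge t$,

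$$
\begin{aligned}
w(r,t)-\varepsilon&\le I+w(b,t-s)&&\text{by (3)}\\
&\le I+w(a,t'-s)+\omega(\varepsilon)&&\text{by (6) and (7)}\\
&\le I+w(b,t'-s)+2\omega(\varepsilon)&&\text{by (6)}\\
&\le w(r,t')+2\omega(\varepsilon)&&\text{by (4).}
\end{aligned}\tag{9}
$$

Let $t'\to\infty$, then $t\to\infty$, then $\varepsilon\to0$. We obtain $\limsup_{t\to\infty}w(r,t)\le\liminf_{t\to\infty}w(r,t)$. Thus $w(r,t)$ has a finite limit $\psi(r)$. By (6), the convergence extends to $r=0$ and is locally uniform on $[0,\infty)$. ∎

## 3. Proof of Theorem B

The function $Mt$ is a supersolution, so $u\le Mt$. For $\tau>0$, the solution $u(x,t+\tau)-M\tau$ therefore starts below $u_0=0$. By comparison,

$$u(x,t+\tau)\le u(x,t)+M\tau. \tag{10}$$

Thus $u-Mt$ is nonincreasing in time at every point.

Let $S$ be the given sphere. The source $f_1=(M-L\operatorname{dist}(\cdot,S))_+$ is radial about the centre of $S$, and $f_1\le f$. Let $u_1$ be the corresponding solution with zero initial data. The constant path in (3) gives $u_1\ge Mt$ on $S$, and comparison gives $u\ge u_1$. Hence $u-Mt=0$ on $S$.

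By the following lemma, the functions $u(\cdot,t)-Mt$ are equi-Lipschitz. Since they vanish on $S$ and decrease in $t$, they converge locally uniformly. This proves Theorem B.

**Lemma.** *If $u_0=0$, then each $u(\cdot,t)$ is Lipschitz with constant $\Lambda=2M+mL$.*

A bound of this kind is proved in [2, Lemma 4.1] by regularization and Bernstein's method. Here is a direct proof.

*Proof.* Define

$$\hat u(x,t)=\max_y\{u(y,t)-\Lambda|y-x|\}.$$

Then $\hat u\in\mathcal X$, $\hat u\ge u$ and $\hat u(\cdot,0)=0$. It suffices to show that $\hat u$ is a subsolution. Comparison then gives $\hat u\le u$, which is the claim.

Let $\varphi$ touch $\hat u$ from above at $(x_0,t_0)$, and let $y_0$ attain the maximum defining $\hat u(x_0,t_0)$. If $y_0=x_0$, then $\varphi$ also touches $u$ from above, and we are done.

Otherwise write $y_0-x_0=\sigma e$ with $\sigma>0$ and $|e|=1$. Near $(x_0,y_0,t_0)$ we have

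$$u(y,t)\le\varphi(x,t)+\Lambda|y-x|, \tag{11}$$

with equality at that point. Varying $x$ gives $D\varphi=\Lambda e$ at $(x_0,t_0)$. Decreasing $t$ and using (10) gives $\varphi_t\le M$ there. With $T=\Delta_e\varphi(x_0,t_0)$, we must show that

$$\varphi_t\le T+\Lambda+f(x_0).$$

This is immediate if $T\ge M-\Lambda$, since $f\ge0$. So assume $T<M-\Lambda<0$.

Put $k=\sigma/m$, and take $y=y_0+z$ and $x=x_0+(1+k)z$ in (11). Then

$$\Phi(z,t)=\varphi(x_0+(1+k)z,t)+\Lambda|\sigma e-kz|$$

touches $u(y_0+z,t)$ from above at $(0,t_0)$. At that point,

$$D\Phi=\Lambda e,\qquad \Delta_e\Phi=(1+k)^2T+\frac{\Lambda mk^2}{\sigma}\le T+2k(M-\Lambda)+k\Lambda.$$

Since $u$ is a subsolution and $f(y_0)\le f(x_0)+kmL$, we conclude that

$$\varphi_t\le T+\Lambda+f(x_0)+k(2M-\Lambda+mL)=T+\Lambda+f(x_0).\qquad∎$$

## 4. The radial profile

We return to the setting of Section 2. With $\sup\emptyset=-\infty$, define

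$$d(r,b)=\sup\Big\{\int_0^t h(\eta):t\ge0,\ \eta\text{ a path},\ \eta(0)=r,\ \eta(t)=b\Big\},$$

$$v_0(a)=\sup_{\rho>0}\{d(a,\rho)+g(\rho)\}.$$

These are the quantities used in [1], with paths run backwards.

**Theorem C.** *For $r>0$,*

$$\psi(r)=\max_{a\in\mathcal A}\{\bar d(r,a)+v_0(a)\}. \tag{12}$$

*Here $\bar d(r,a)=d(r,a)$, except when $a=m<r$, in which case*

$$\bar d(r,m)=\int_m^r\frac{\rho\,h(\rho)}{\rho-m}\,d\rho.$$

*The value $\psi(0)$ is determined by continuity.*

The integral is finite because $h$ is Lipschitz and $h(m)=0$ when $m\in\mathcal A$.

The arXiv version of [1, Theorem 1.3] states (12) with $d$ throughout, but the exception is necessary. For $\tilde f(\rho)=((n^2-\rho^2)_+)^2$ we have $\mathcal A=\{m\}$, and the proof below shows that $d(r,m)=-\infty$ for every $r>m$. Also, the range $|x|\ge1$ in the formula for $c$ in that statement should read $|x|\ge n-1$, as it does in [1, Section 2].

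*Proof.* We first prove (12) with $\bar d$ replaced by

$$d^*(r,a)=\lim_{\delta\downarrow0}\ \sup_{|b-a|<\delta}d(r,b).$$

For $a\in\mathcal A$, (3) and (7) give $v_0(a)=\sup_tw(a,t)=\psi(a)$. Letting $t\to\infty$ in (4) gives $\psi(r)\ge d(r,b)+\psi(b)$ for every $b>0$. Since $\psi$ is continuous, $\psi(r)\ge d^*(r,a)+v_0(a)$.

Conversely, the first two lines of (9) give

$$w(r,t)\le d(r,b)+\psi(a)+\varepsilon+\omega(\varepsilon),\qquad a\in\mathcal A,\quad|b-a|\le\varepsilon.$$

Take a sequence along which $\varepsilon\to0$ and $t\to\infty$. The points $b$ stay bounded: either $\mathcal A$ is bounded, or it contains a point above $r$, which the path cannot pass before time $s$. Along a subsequence, $a$ and $b$ thus converge to some $a_*\in\mathcal A$. This gives $\psi(r)\le d^*(r,a_*)+v_0(a_*)$.

It remains to check that $d^*(r,a)=\bar d(r,a)$ for $a\in\mathcal A$.

*The case $a>m$ or $r\le m$.* We claim that $d(r,b)\le d(r,a)+O(|b-a|)$, which gives $d^*=d$.

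- If $b\le a$, extend any path ending at $b$ by the control $+1$. It reaches $a$ in time at most $a-b$.
- If $b>a>m$, extend it by the control $-1$. It reaches $a$ in time at most $(b-a)/(1-m/a)$.
- If $b>a=m\ge r$, stop the path when it first reaches $m$. On the discarded part, $\eta\ge m$ and so $h(\eta)\le0$.

Since $h$ is bounded, the claim follows.

*The case $a=m<r$.* While a path is above $m$, it satisfies $(\eta-m)'\ge-(\eta-m)/m$. It therefore never reaches $m$, and $d(r,b)=-\infty$ for $b\le m$.

For $\rho>m$ put $q(\rho)=\rho h(\rho)/(\rho-m)\le0$. From $-\eta'\le(\eta-m)/\eta$ we get $h(\eta)\le-q(\eta)\eta'$, with equality for the control $-1$. Hence $d(r,b)=\int_b^rq$ for $m<b<r$. Let $b\downarrow m$. ∎

## Appendix. Verification of the control formula

This is the known formula of [2, Section 5.2], with general initial data. Define $w$ by (3). Both (4) and (6) were derived from this definition alone. Extend $w$ to $r=0$ by (6), and put $W(x,t)=w(|x|,t)$. By comparison, it suffices to show that $W+ct$ belongs to $\mathcal X$ and solves (1).

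**Continuity in time.** Fix $\tau>0$. Paths satisfy $\eta'\ge-1$, and $\eta'\le1+m/\sqrt\tau$ wherever $\eta\ge\sqrt\tau$. Thus $|\eta(\tau)-\eta(0)|\le\tau+n\sqrt\tau$. By (3) and (4),

$$|w(r,t+\tau)-w(r,t)|\le\|w(\cdot,\tau)-g\|_\infty\le\tau\|h\|_\infty+\omega_g(\tau+n\sqrt\tau).$$

Together with (6), this shows that $W\in\mathcal X$. Clearly $W(\cdot,0)=u_0$.

**The radial equation.** We use the textbook fact that the value function of a finite-horizon control problem is a viscosity solution of its Bellman equation, provided the drift and running payoff are bounded and Lipschitz and the terminal payoff is bounded and uniformly continuous [12, Chapter III, §3].

For $0<\delta<m$, paths starting above $\delta$ stay above $\delta$. For them the drift $m/\rho$ can be replaced by $m/\max(\rho,\delta)$. Hence $w$ is a viscosity solution of

$$w_t=\frac mr\,w_r+|w_r|+h(r)\qquad(r,t>0). \tag{13}$$

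**Away from the origin.** Let $z$ be a continuous local subsolution of (13). Let $\varphi$ touch $z(|x|,t)$ from above at $(re,t_0)$, where $r>0$ and $|e|=1$.

The restriction of $\varphi(\cdot,t_0)$ to the sphere $|x|=r$ has a local minimum at $re$. Differentiating along great circles gives $D\varphi=pe$ for some $p\in\mathbb R$, and $\Delta_e\varphi\ge mp/r$. Testing (13) with $(\rho,t)\mapsto\varphi(\rho e,t)$ now gives

$$\varphi_t\le\frac{mp}r+|p|+h\le\Delta_e\varphi+|D\varphi|+h. \tag{14}$$

For supersolutions, all inequalities reverse. Taking $z=w$ settles all points $x\ne0$.

**At the origin.** Let $W-\varphi$ have a strict maximum at $(0,t_0)$ on a small compact cylinder $N\subset\{|x|<1,\ t>0\}$ centred there. For $r<1$, the function $p\mapsto mp/r+|p|$ is increasing. So for $\varepsilon>0$, the function $z=w+\varepsilon\log r$ is a subsolution of (13) in $0<r<1$.

Let $(x_\varepsilon,t_\varepsilon)$ maximize $W+\varepsilon\log|x|-\varphi$ on $N$. Then $x_\varepsilon\ne0$, and

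$$(W-\varphi)(x_\varepsilon,t_\varepsilon)\ge(W-\varphi)(x,t_0)+\varepsilon\log|x|$$

for every small $x\ne0$. Since the maximum is strict, $(x_\varepsilon,t_\varepsilon)\to(0,t_0)$ as $\varepsilon\to0$. For small $\varepsilon$, (14) holds at $(x_\varepsilon,t_\varepsilon)$. Passing to a subsequence along which $x_\varepsilon/|x_\varepsilon|$ converges gives the subsolution inequality at $(0,t_0)$. The supersolution inequality follows in the same way from $w-\varepsilon\log r$. ∎
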